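\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cH}{\mathcal{H}}

\title{Search trees with arbitrary level weights:\\ Compactness and rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random binary search tree becomes a metric space if each edge receives as its length the relative size of the subtree below it, multiplied by a weight $w_k$ that depends on its depth $k$. For $w_k=\rho^k$, Gr\"ubel showed that these spaces converge uniformly to a compact limit if $\rho<\rho_0=1.26107\ldots$, but not if $\rho>\rho_0$. We prove that, for completely arbitrary weights, compactness and uniform convergence hold if and only if $\sum_k(w_k\rho_0^{-k})^\theta k^{-3/2}<\infty$, where $\theta=3.31107\ldots$. We also determine the expected uniform distance between the $n$th tree and the limit, for all weights and all $n$, up to absolute constants.
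\end{abstract}

\section{Introduction}

If the binary search tree (BST) algorithm is fed with independent uniform keys, it produces an increasing sequence $X_1,X_2,\ldots$ of random trees. Evans, Gr\"ubel and Wakolbinger \cite{EGW} showed that the trees themselves converge almost surely: for each node $u$, the fraction $X_n(u)$ of the first $n$ keys stored at or below $u$ tends to a limit $X_\infty(u)$. Convergence node by node is too weak for many purposes, and Gr\"ubel \cite{Gr14} introduced a scale of stronger notions. Give the edge that ends at a node $u$ of depth $k$ the length $w_kX_n(u)$, where $w_k=\rho^k$. By \cite[Theorem 3]{Gr14} there is a threshold $\rho_0$ such that the resulting metrics converge uniformly to that of a compact tree if $\rho<\rho_0$, whereas the limit has infinite diameter if $\rho>\rho_0$. The case $\rho=\rho_0$ and the speed of convergence are not treated there.

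The threshold comes from a branching random walk, and other work on such walks gives more information about the limit tree. A\"id\'ekon, Hu and Shi \cite{AHS} proved that discounted sums along the rays of a critical branching random walk are bounded. Their results imply that the limit tree is still compact at $\rho=\rho_0$. Together with the almost sure lower limit for the minimal position \cite{HS}, they also decide compactness for $w_k=\rho_0^kk^\beta$, except at one value of $\beta$. Hu's integral test \cite{Hu} describes how long a \emph{single} edge can be, under a monotonicity assumption. Further recent work concerns sums with identically distributed random marks \cite{SB,Zhang} and critical self-similar Markov trees \cite{CHQ}. To our knowledge, neither an exact criterion for sums with level-dependent weights nor the rate of convergence of the metric search trees has been obtained before.

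We have three aims. First, we settle the problem for all weight sequences, with no monotonicity or regularity assumption. Let $\alpha_+=4.31107\ldots$ be the larger solution of $x\log(2e/x)=1$, and put
\begin{equation}\label{eq:const}
\rho_0=e^{1/\alpha_+}=\frac{2e}{\alpha_+},\qquad \theta=\alpha_+-1,\qquad m_k=\rho_0^{-k}k^{-3/(2\theta)},\quad k\in\bN .
\end{equation}
Theorem~\ref{thm:main} shows that boundedness of the limit tree, its compactness and uniform convergence are each equivalent to
\[
\sum_{k=1}^\infty (w_km_k)^\theta<\infty .
\]
Second, in Theorem~\ref{thm:rate} we give matching upper and lower bounds for the expected uniform distance between the $n$th metric and its limit, with constants that depend neither on $n$ nor on the weights. Third, we draw some consequences. For geometric weights the rate has a second phase transition, at $\sqrt{\rho_0}$. We also find the exact range of weights for a functional central limit theorem, and the exact moduli of continuity of the limiting metric silhouette.

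Section~\ref{sec:bst} collects what we need about search trees, and Section~\ref{sec:brw} contains two estimates for the branching random walk. The main theorems are proved in Section~\ref{sec:metric} and applied in Section~\ref{sec:appl}.

\section{Binary search trees}\label{sec:bst}

We fix the notation, mostly that of \cite{Gr14}, and recall two descriptions of the BST sequence. One is by conditioning on its limit, the other by an embedding in continuous time.

\subsection{Notation}

The set of nodes is $\bV=\bigcup_{k\ge0}\{0,1\}^k$, with root $\varnothing$, and $\partial\bV=\{0,1\}^\infty$ is the set of rays. A node $u$ has depth $|u|$, children $u0,u1$ and, if $u\ne\varnothing$, parent $\bar u$. We write $u\le v$ if $u$ is a prefix of $v$, $v(k)$ for the prefix of $v$ of length $k$, and $u\wedge v$ for the longest common prefix. Let $A_u=\{v\in\partial\bV: v\ge u\}$. A binary tree is a set $x\subset\bV$ that contains all prefixes of its elements, and $\sigma(x,u)=\#\{v\in x:v\ge u\}$.

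A \emph{weight sequence} is any sequence $w=(w_k)_{k\in\bN}$ in $[0,\infty)$. For $f:\bV\to\bR$ let
\[
\|f\|_w=\sup_{v\in\partial\bV}\sum_{k=1}^\infty w_k\,|f(v(k))| .
\]
Products and powers of sequences are taken termwise, and $|a|_p=(\sum_k a_k^p)^{1/p}$. The sequences $a^{\le j}$ and $a^{>j}$ arise from $a$ by keeping the terms with index $k\le j$ and $k>j$, respectively, and replacing the others by $0$. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. In particular, they never depend on $w$ or $n$.

\subsection{The limit tree}

The BST chain starts at $X_1=\{\varnothing\}$. The tree $X_{n+1}$ arises by adding to $X_n$ one of its $n+1$ external nodes, chosen uniformly. Put $X_n(u)=\sigma(X_n,u)/n$. We use the following facts from \cite{EGW} and \cite[Section 2.3]{Gr14}.
\begin{itemize}
\item[(B1)] There is a random probability measure $X_\infty$ on $\partial\bV$ such that $X_n(u)\to X_\infty(u):=X_\infty(A_u)$ almost surely for all $u$. The ratios $\xi_u=X_\infty(u0)/X_\infty(u)$ are independent and uniform on $(0,1)$.
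\item[(B2)] Up to null sets, $X_\infty$ generates the tail $\sigma$-field of the chain.
\item[(B3)] Given $X_\infty=\mu$, the chain has the law of the digital search tree driven by $\mu$: independent rays with distribution $\mu$ arrive one by one, and each is stored at its shortest unoccupied prefix.
\end{itemize}
In the situation of (B3), let $N_n(u)$ be the number of rays among the first $n$ that belong to $A_u$. It is binomial with parameters $n$ and $\mu(A_u)$, and
\begin{equation}\label{eq:dst}
N_n(u)-|u|\le\sigma(X_n,u)\le N_n(u).
\end{equation}

\subsection{Continuous time}

We realize the chain by the standard Yule embedding; see \cite{CKMR}. Let $\zeta_u$, $u\in\bV$, be independent standard exponential variables, and set
\[
T_u=\sum_{v<u}\zeta_v,\qquad \cH_u=\sigma(\zeta_v:v<u),\qquad \mathcal Y_t=\{u:T_u+\zeta_u\le t\},\quad t\in\bR .
\]
Let $\tau_n$ be the time at which $\mathcal Y_t$ reaches size $n$. Then $X_n=\mathcal Y_{\tau_n}$ is a BST chain, and this chain is independent of $(\tau_n)_{n\in\bN}$. With $\tau_0=0$, the differences $\tau_n-\tau_{n-1}$ are independent and exponential with rate $n$.

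For each $u$, the process $Y^u_r=1+\sigma(\mathcal Y_{T_u+r},u)$, $r\ge0$, is a Yule process that depends only on $(\zeta_v)_{v\ge u}$. Hence $Y_r^u$ is geometric with mean $e^r$, and the martingale $e^{-r}Y^u_r$ converges to a standard exponential variable $W_u$. With $W=W_\varnothing=\lim_n ne^{-\tau_n}$ we have
\begin{equation}\label{eq:yule}
WX_\infty(u)=e^{-T_u}W_u ,
\end{equation}
and $W$ is independent of the chain. Define
\[
F_t(u)=e^{-t}\sigma(\mathcal Y_t,u)-e^{-T_u}W_u,\qquad F^*_t(u)=\sup_{t'\ge t}|F_{t'}(u)| .
\]

\begin{lemma}\label{lem:yule}
For each $q\ge2$ there is a constant $C_q$ such that, for all $u\in\bV$ and $t\in\bR$,
\[
E[F_t^*(u)^q\mid\cH_u]^{1/q}\le C_q\min\{e^{-T_u},e^{-(T_u+t)/2}\}.
\]
\end{lemma}

\begin{proof}
Let $M_r=e^{-r}Y^u_r$ and $\phi(r)=M_r-W_u-e^{-r}$. Then $F_t(u)=e^{-T_u}\phi((t-T_u)_+)$, and $\phi$ is independent of $\cH_u$. It is therefore enough to bound the $L^q$-norm of $\sup_{r'\ge r}|M_{r'}-W_u|$ by $C_qe^{-r/2}$ for $r\ge0$. By Doob's inequality this norm is at most a multiple of the norm of $W_u-M_r$. Given $Y^u_r$, the variable $e^r(W_u-M_r)$ is a sum of $Y^u_r$ independent centered exponential variables. The Marcinkiewicz--Zygmund inequality thus bounds its $q$th absolute moment by a multiple of $E(Y^u_r)^{q/2}$, which is $O(e^{qr/2})$.
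\end{proof}

\section{Branching random walk estimates}\label{sec:brw}

Put $V(u)=\theta(T_u-|u|/\alpha_+)$, so that
\begin{equation}\label{eq:V}
e^{-\theta T_u}=\rho_0^{-\theta|u|}e^{-V(u)} .
\end{equation}
Let $S$ be the centered random walk with $S_0=0$ whose steps are distributed as $(\theta/\alpha_+)(\zeta_\varnothing-1)$. Since $\alpha_+e^{-\theta/\alpha_+}=2$, a comparison of densities gives the many-to-one formula
\begin{equation}\label{eq:mto}
E\sum_{|u|=k}f\bigl(V(u(0)),\ldots,V(u(k))\bigr)=E\bigl[e^{S_k}f(S_0,\ldots,S_k)\bigr],\qquad f\ge0 .
\end{equation}
After some preparation on $S$, we bound the sums along all rays from above and the longest edge from below. The two bounds turn out to have the same order.

\subsection{Walks above a barrier}

For $j\ge0$ let
\[
\kappa(j)=(1+j)^{-3/2},\qquad \psi(j)=\tfrac32\log(1+j).
\]
Splitting the convolution sum in the middle shows that $\kappa*\kappa\le C\kappa$.

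We quote three estimates for nonlattice centered walks with finite variance, which apply to both $S$ and $-S$. They are stated at the end of Section 2.1 of \cite{Aid}; see also \cite{AS10,AS14}. For $n\ge0$ and $y\ge0$,
\begin{equation}\label{eq:ballot}
P\Bigl(\min_{j\le n}S_j\ge0\Bigr)\le C(1+n)^{-1/2},\qquad
P\Bigl(\min_{j\le n}S_j\ge0,\ S_n\le y\Bigr)\le C(1+y)^2\kappa(n).
\end{equation}
Further, for $n\ge1$ and $0\le b\le\log(6n^{3/2})$,
\begin{equation}\label{eq:ballotlow}
P\Bigl(\min_{j\le n}S_j\ge0,\ \min_{n/2<j\le n}S_j\ge b,\ S_n\le b+1\Bigr)\ge cn^{-3/2}.
\end{equation}
Extensions to curved barriers are also well known; see, for example, \cite{Mal}. The following crude version suffices for us.

\begin{lemma}\label{lem:barrier}
For $k\in\bN_0$, $x,y\ge0$ and $z\in\bR$, the event
\[
\bigl\{S_j\ge-x-\psi(j)\text{ and }S_{k-j}\ge z-\psi(j)\text{ for }0\le j\le k/3,\quad S_k\le z+y\bigr\}
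\]
has probability at most $C(1+x)^2(1+y)^3\kappa(k)$.
\end{lemma}

\begin{proof}
Decompose according to the time $j$ at which $S$ attains its minimum on $\{0,\ldots,n\}$, and reverse the first $j$ steps. By \eqref{eq:ballot},
\begin{align*}
P\bigl(S_j\ge-x-\psi(j)\text{ for all }j\le n\bigr)
&\le C\sum_{j=0}^n(1+x+\psi(j))^2\kappa(j)(1+n-j)^{-1/2}\\
&\le C(1+x)^2(1+n)^{-1/2}.
\end{align*}
The same holds for $-S$. We may assume that $k\ge3$, and we take $n=\lfloor k/3\rfloor$. On the event in the lemma, the first $n$ steps satisfy the condition just considered. The last $n$ steps satisfy $S_{k-j}-S_k\ge-y-\psi(j)$ for $j\le n$. Given these two groups of steps, the sum of the other $k-2n$ must fall into a prescribed interval of length $y$. This sum has a shifted gamma density, which is bounded by $Ck^{-1/2}$. Multiplying the three bounds proves the lemma.
\end{proof}

\subsection{Sums along rays}

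As in \cite{AHS}, we control a sum along a ray by the number of visits of the ray to each spatial level. Two further steps allow for arbitrary weights. We smooth the weights by convolution with $\kappa$, which does not change the order of the relevant series. We then count visits above the resulting barrier through their moments, which preserves the factor $\kappa(k)$ at depth $k$. From now on $q=56$.

\begin{proposition}\label{prop:upper}
Let $s\in\{1/2,1\}$, and let $\eta_u$, $u\in\bV$, be nonnegative random variables with $E[\eta_u^q\mid\cH_u]\le1$. Then $f(u)=e^{-sT_u}\eta_u$ satisfies
\[
E\|f\|_w\le C\,|wm^s|_{\theta/s}\qquad\text{for every weight sequence }w.
\]
\end{proposition}

\begin{proof}
Let $p=\theta/s$, so that $1<p\le q/8$, and let $a_k=w_k^p\rho_0^{-\theta k}$. Then $|wm^s|_p^p=\sum_ka_kk^{-3/2}$, and we may assume that this is positive and finite. By homogeneity it is enough to prove $E\|f\|_w\le C$ under the normalization $\sum_ka_k\kappa(k)=1$. Define $b_k$, $k\ge0$, by
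\[
e^{b_k}=\sum_{l=1}^\infty a_l\,\kappa(|k-l|).
\]
Then $b_0=0$ and $e^{b_k}\ge a_k$. Moreover,
\begin{equation}\label{eq:smooth}
|b_k-b_j|\le\psi(|k-j|),\qquad \sum_{k=0}^\infty e^{b_k}\kappa(k)\le C .
\end{equation}
The first inequality follows from $1+|j-l|\le(1+|j-k|)(1+|k-l|)$. The second follows from $\sum_k\kappa(|k-l|)\kappa(k)\le C\kappa(l)$, where we use $\kappa*\kappa\le C\kappa$ for the terms with $k\le l$ and $\kappa(k)\le\kappa(l)$ for the others.

Fix $\lambda\ge0$ and put $U(u)=V(u)-b_{|u|}+\lambda$. By \eqref{eq:V},
\begin{equation}\label{eq:edge}
w_{|u|}f(u)\le e^{(\lambda-U(u))/p}\eta_u,\qquad u\ne\varnothing .
\end{equation}
Call $u$ \emph{alive} if $U(v)\ge0$ for all $v\le u$. For $i\in\bN_0$ let $\bA_i$ be the set of alive nodes with $i\le U(u)<i+1$. For $u\in\bA_i$ let $L(u)\ge1$ be the number of nodes $v\le u$ in $\bA_i$. We claim that
\begin{equation}\label{eq:moment}
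E\sum_{u\in\bA_i}L(u)^q\le C(1+\lambda)^2(1+i)^{5q+3}e^{i-\lambda}.
\end{equation}

To see this, let $U_k=S_k-b_k+\lambda$. For $j\le k$ and $x,y\ge0$, Lemma~\ref{lem:barrier} with $z=b_k-b_j-x$ and the first part of \eqref{eq:smooth} give
\begin{equation}\label{eq:kernel}
P\bigl(U_l\ge0\text{ for }j\le l\le k,\ U_k\le y\bigm|U_j=x\bigr)\le C(1+x)^2(1+y)^3\kappa(k-j).
\end{equation}
If $u\in\bA_i$ has depth $k$, then $L(u)^q$ is at most $q!$ times the number of tuples $0\le j_1\le\cdots\le j_q\le k$ with $u(j_1),\ldots,u(j_q)\in\bA_i$. We apply \eqref{eq:mto}, noting that $e^{S_k}\le e^{b_k-\lambda+i+1}$ on the relevant event. We then use the Markov property at $j_1,\ldots,j_q$ and apply \eqref{eq:kernel} to each of the $q+1$ pieces of the path. This bounds the left-hand side of \eqref{eq:moment} by
\[
C(1+\lambda)^2(1+i)^{5q+3}e^{i-\lambda}\sum_{k=0}^\infty e^{b_k}\kappa^{*(q+1)}(k).
\]
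As $\kappa^{*(q+1)}\le C\kappa$, the claim follows from the second part of \eqref{eq:smooth}.

The event $\{u\in\bA_i\}$ belongs to $\cH_u$. Hence $E\sum_{u\in\bA_i}\eta_u^q\le E\#\bA_i$, and both quantities are bounded by the right-hand side of \eqref{eq:moment}. Along an edge, $U$ decreases by at most $\theta/\alpha_++\psi(1)<2$. Since the root is alive, it follows that all nodes are alive unless $\bA_0\cup\bA_1\neq\emptyset$. Using Markov's inequality and $q/(4p)\ge2$, we conclude that outside an event of probability at most $C(1+\lambda)^2e^{-\lambda}$ all nodes are alive and
\[
\max\{L(u),\eta_u\}\le e^{i/(4p)}\qquad\text{for all }i\in\bN_0,\ u\in\bA_i .
\]
In that case every ray has at most $e^{i/(4p)}$ nodes in $\bA_i$, and \eqref{eq:edge} gives
\[
\|f\|_w\le\sum_{i=0}^\infty e^{(\lambda-i)/p}e^{i/(2p)}\le Ce^{\lambda/p}.
\]
Thus $P(\|f\|_w>Ce^{\lambda/p})\le C(1+\lambda)^2e^{-\lambda}$ for all $\lambda\ge0$. Because $p>1$, this tail is integrable.
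\end{proof}

Take $s=1$ and $\eta_u$ proportional to $W_u$. As $W$ has mean $1$ and is independent of $X_\infty$, we obtain from \eqref{eq:yule} that
\begin{equation}\label{eq:height}
E\|X_\infty\|_w\le C|wm|_\theta,\qquad\text{and in particular}\qquad E\max_{|u|=k}X_\infty(u)\le Cm_k .
\end{equation}

\subsection{Long edges}

For the lower bound we use the second moment method with a barrier in two steps, as in \cite{AS10,AS14,Hu}. Here all generations are counted together, each with its own barrier.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c_0\in(0,1)$ such that, for every weight sequence $w$ with finite support,
\[
P\bigl(w_{|u|}X_\infty(u)\ge c_0|wm|_\theta\text{ for some }u\ne\varnothing\bigr)\ge c_0 .
\]
\end{proposition}

\begin{proof}
Let $a_l=w_l^\theta\rho_0^{-\theta l}$. We may assume that $|wm|_\theta^\theta=\sum_la_ll^{-3/2}=6$. Put $D=\{l:a_l\ge1\}$ and $b_l=\log a_l$ for $l\in D$. Since $\sum_l l^{-3/2}<3$,
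\[
3\le\sum_{l\in D}e^{b_l}l^{-3/2}\le6,\qquad 0\le b_l\le\log(6l^{3/2}).
\]
Call a node $u$ of depth $l$ \emph{good} if $l\in D$ and
\[
V(u(j))\ge0\ \text{ for }j\le l,\qquad V(u(j))\ge b_l\ \text{ for }l/2<j\le l,\qquad V(u)\le b_l+1 .
\]
Let $g(u)$ be the indicator of this event, $Z_u=\sum_{v\ge u}g(v)$ and $Z=Z_\varnothing$. By \eqref{eq:mto} and \eqref{eq:ballotlow}, $EZ\ge c$. We will show that $EZ^2\le C$.

Let $\varphi(u)=E[Z_u\mid\cH_u]$. Then $g(u)\le\varphi(u)$, as $g(u)$ is $\cH_u$-measurable. Given $\cH_{u0}=\cH_{u1}$, the variables $Z_{u0}$ and $Z_{u1}$ are independent, and $\varphi(u0)=\varphi(u1)$. From
\[
Z^2=\sum_u\bigl(Z_u^2-Z_{u0}^2-Z_{u1}^2\bigr)\le\sum_u\bigl(2g(u)Z_u+2Z_{u0}Z_{u1}\bigr)
\]
we therefore get
\begin{equation}\label{eq:second}
EZ^2\le3\sum_uE\varphi(u)^2 .
\end{equation}
For a node $u$ of depth $j$, write $\varphi(u)=\varphi_1(u)+\varphi_2(u)$. Here $\varphi_1$ accounts for the good nodes of depth $l\ge4j/3$, and $\varphi_2$ for those with $j\le l<4j/3$. Let $y=V(u)$.

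Consider first $l\ge4j/3$. A good descendant can exist only if $V(v)\ge0$ for all $v\le u$. The path from $u$ to such a descendant has $l-j\ge l/4$ steps, stays nonnegative, and stays above $b_l$ in its last third. By \eqref{eq:mto} and Lemma~\ref{lem:barrier}, depth $l$ contributes at most $C(1+y)^2e^{b_l-y}l^{-3/2}$ to $\varphi_1(u)$. Summing over $l$, and then using \eqref{eq:mto} and \eqref{eq:ballot}, we find
\[
\sum_uE\varphi_1(u)^2\le C\sum_{j=0}^\infty E\Bigl[(1+S_j)^4e^{-S_j};\ \min_{i\le j}S_i\ge0\Bigr]\le C\sum_{j=0}^\infty\kappa(j)\le C .
\]

Now let $j\le l<4j/3$, so that $2j/3>l/2$. A good descendant of depth $l$ can exist only on the event $B_l(u)$ that $V(u(i))\ge0$ for all $i\le j$ and $V(u(i))\ge b_l$ for $2j/3\le i\le j$. The remaining path has to stay above $b_l$. Hence \eqref{eq:mto} and Lemma~\ref{lem:barrier} give
\[
\varphi_2(u)\le C\sum_l 1_{B_l(u)}(1+y-b_l)^2e^{-(y-b_l)}\kappa(l-j),
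\]
where the sum is over $l\in D$ with $j\le l<4j/3$. As $\kappa$ is summable, the Cauchy--Schwarz inequality leads to
\[
\varphi_2(u)^2\le C\sum_l 1_{B_l(u)}(1+y-b_l)^4e^{-2(y-b_l)}\kappa(l-j).
\]
Let $B_l$ be the corresponding event for $S_0,\ldots,S_j$. By Lemma~\ref{lem:barrier}, $P(B_l,\,S_j\le b_l+r)\le C(1+r)^3\kappa(j)$ for $r\ge0$. Thus, by \eqref{eq:mto},
\begin{align*}
\sum_{|u|=j}E\varphi_2(u)^2&\le C\sum_l\kappa(l-j)e^{b_l}E\bigl[(1+S_j-b_l)^4e^{-(S_j-b_l)};B_l\bigr]\\
&\le C\sum_l\kappa(l-j)e^{b_l}l^{-3/2}.
\end{align*}
The sum of this over $j$ is at most $C$. With \eqref{eq:second} we obtain $EZ^2\le C$, and so $P(Z>0)\ge(EZ)^2/EZ^2\ge c_1$ for an absolute constant $c_1>0$.

On $\{Z>0\}$ let $u^*$ be the first good node in breadth-first order. By \eqref{eq:V}, $w_{|u^*|}e^{-T_{u^*}}\ge e^{-1/\theta}$. The event $\{u^*=u\}$ depends only on the $\zeta_v$ with $|v|<|u|$, so it is independent of $W_u$. Hence $P(Z>0,W_{u^*}\ge1)\ge c_1/e$. Choose $K$ such that $P(W>K)=c_1/(2e)$. By \eqref{eq:yule}, $w_{|u^*|}X_\infty(u^*)\ge e^{-1/\theta}/K$ with probability at least $c_1/(2e)$.
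\end{proof}

\section{The weighted metrics}\label{sec:metric}

For $n\in\bN\cup\{\infty\}$ let $d_{n,w}$ be the path distance on $\bV$ with edge lengths
\[
d_{n,w}(\bar u,u)=w_{|u|}X_n(u).
\]
For finite $n$ the edges outside $X_n$ have length $0$. In general $d_{n,w}$ is a pseudometric, and for $w_k=\rho^k$ it is the weighted subtree size metric of \cite{Gr14}. We call $(\bV,d_{\infty,w})$ compact if it is totally bounded, that is, if its completion is compact. Two measures of the error appear in \cite[Theorem 3]{Gr14}, namely
\[
\Delta_n(w)=\sup_{u,v\in\bV}|d_{n,w}(u,v)-d_{\infty,w}(u,v)|
\]
and the same supremum restricted to $u,v\in X_n$, which we denote by $\Delta_n^\circ(w)$. Every path is covered by two rays, so
\begin{equation}\label{eq:compare}
\Delta_n^\circ(w)\le\Delta_n(w)\le2\|X_n-X_\infty\|_w .
\end{equation}

We first bound the right-hand side. A mass $x$ is estimated from $n$ keys with an error of order $\min\{x,\sqrt{x/n}\}$, and the next lemma lets us choose the depth at which we switch from one bound to the other.

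\begin{lemma}\label{lem:error}
For all weight sequences $w$, all $n\in\bN$ and all $j\in\bN_0\cup\{\infty\}$,
\[
E\|X_n-X_\infty\|_w\le C\Bigl(n^{-1/2}\bigl|(w\sqrt m)^{\le j}\bigr|_{2\theta}+\bigl|(wm)^{>j}\bigr|_\theta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $R$ be the expression in parentheses, and assume that it is finite. By \eqref{eq:yule},
\begin{equation}\label{eq:XnF}
ne^{-\tau_n}X_n(u)=F_{\tau_n}(u)+WX_\infty(u).
\end{equation}
For the root this says that $F_{\tau_n}(\varnothing)=ne^{-\tau_n}-W$. Hence
\[
ne^{-\tau_n}\bigl(X_n(u)-X_\infty(u)\bigr)=F_{\tau_n}(u)-F_{\tau_n}(\varnothing)X_\infty(u).
\]
The variable $\tau_n$ has mean in $[\log n,\log n+1]$ and variance less than $2$. So, with $t=\log n-2$, the event $B=\{t\le\tau_n\le t+5\}$ has probability at least $1/2$. On $B$,
\[
\|X_n-X_\infty\|_w\le e^3\bigl(\|F_t^*\|_w+1_B|F_{\tau_n}(\varnothing)|\,\|X_\infty\|_w\bigr).
\]
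Both $B$ and $F_{\tau_n}(\varnothing)$ are determined by the jump times, so they are independent of the chain. Multiplying by $1_B$ and taking expectations, we get
\[
E\|X_n-X_\infty\|_w\le2e^3\bigl(E\|F^*_t\|_w+EF_t^*(\varnothing)\,E\|X_\infty\|_w\bigr).
\]
By Lemma~\ref{lem:yule}, Proposition~\ref{prop:upper} applies to $c\sqrt n\,F_t^*$ with $s=1/2$, and to $cF_t^*$ with $s=1$. We use the former for $w^{\le j}$ and the latter for $w^{>j}$, and obtain $E\|F_t^*\|_w\le CR$.

By Lemma~\ref{lem:yule} and \eqref{eq:height}, the second term is at most $Cn^{-1/2}|wm|_\theta$. This too is at most $CR$, because the Cauchy--Schwarz inequality gives $|(wm)^{\le j}|_\theta\le|(w\sqrt m)^{\le j}|_{2\theta}\,|\sqrt m|_{2\theta}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $w$ be any weight sequence, and let $\rho_0$ and $\theta$ be as in \eqref{eq:const}.
\begin{itemize}
\item[(a)] If $\sum_k(w_k\rho_0^{-k})^\theta k^{-3/2}<\infty$, then $(\bV,d_{\infty,w})$ is compact with probability $1$. Moreover, $\Delta_n(w)$ and $\Delta_n^\circ(w)$ tend to $0$ almost surely and in mean.
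\item[(b)] If $\sum_k(w_k\rho_0^{-k})^\theta k^{-3/2}=\infty$, then, with probability $1$,
\[
\sup_{u\ne\varnothing}w_{|u|}X_\infty(u)=\infty .
\]
In particular, $(\bV,d_{\infty,w})$ has infinite diameter and $\Delta_n(w)=\infty$ for all $n$. Moreover, $\limsup_n\Delta_n^\circ(w)=\infty$ almost surely.
\end{itemize}
\end{theorem}

\begin{proof}
The series equals $|wm|_\theta^\theta$.

(a) By \eqref{eq:height}, the decreasing sequence $\|X_\infty\|_{w^{>j}}$ tends to $0$ in mean as $j\to\infty$, and hence almost surely. Every node is within this distance of the finite set $\{u:|u|\le j\}$, which proves compactness. Convergence in mean follows from \eqref{eq:compare} and Lemma~\ref{lem:error} on letting first $n$ and then $j$ tend to infinity.

For almost sure convergence, note that $\Lambda=\sup_ne^{\tau_n}/n$ is finite, since $W>0$. By \eqref{eq:XnF},
\[
\sup_n\|X_n\|_{w^{>j}}\le\Lambda\bigl(\|F_0^*\|_{w^{>j}}+W\|X_\infty\|_{w^{>j}}\bigr).
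\]
Lemma~\ref{lem:yule} and Proposition~\ref{prop:upper} give $E\|F_0^*\|_{w^{>j}}\le C|(wm)^{>j}|_\theta$. Thus the right-hand side decreases to $0$ almost surely. On the finitely many nodes of depth at most $j$ we have convergence by (B1). Hence $\|X_n-X_\infty\|_w\to0$ almost surely.

(b) Applying Proposition~\ref{prop:lower} to $w^{\le j}$ and letting $j\to\infty$, we see that the supremum is infinite with probability at least $c_0$. For each $j$, this happens if and only if $\sup_{u\ge v}w_{|u|}X_\infty(u)/X_\infty(v)=\infty$ for some $v$ of depth $j$. The latter event depends only on the $\xi_u$ with $|u|\ge j$. By Kolmogorov's zero--one law the probability is $1$.

For the last assertion we condition on $X_\infty$ and use (B3). Choose nodes $u_i$ with $|u_i|\to\infty$ such that $x_i=X_\infty(u_i)$ satisfies $w_{|u_i|}x_i\to\infty$. We have $x_i\to0$, because $\max_{|u|=k}X_\infty(u)$ decreases to $0$ by \eqref{eq:height}. Let $\nu_i$ be the time at which $u_i$ enters the tree, and let $n_i=\nu_i+\lceil2/x_i\rceil$. With conditional probability $(1-x_i)^{\lceil2/x_i\rceil}\to e^{-2}$, none of the rays with numbers $\nu_i+1,\ldots,n_i$ belongs to $A_{u_i}$. In that case $X_{n_i}(u_i)=1/n_i\le x_i/2$, so that
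\[
\Delta^\circ_{n_i}(w)\ge w_{|u_i|}x_i/2 .
\]
Therefore $\{\limsup_n\Delta_n^\circ(w)=\infty\}$ has conditional probability at least $e^{-2}$. It is a tail event of the chain, so by (B2) its conditional probability is $0$ or $1$.
\end{proof}

For example, let $w_k=\rho_0^kk^\beta(\log(k+1))^{-\delta}$. Then case (a) holds if and only if
\[
\beta<\frac1{2\theta}=0.1510\ldots,\qquad\text{or}\qquad\beta=\frac1{2\theta}\ \text{ and }\ \delta>\frac1\theta .
\]
If instead $w_k=\rho_0^kk^\beta$ for perfect squares $k$ and $w_k=\rho_0^k$ otherwise, the condition is $\beta<1/\theta$. For $w_k^\theta=\rho_0^{k\theta}k^{1/2}e^{-f(k)}$ with $f$ increasing to infinity, the series becomes $\sum_kk^{-1}e^{-f(k)}$. This is the test that Hu \cite{Hu} found for single particles. So summing along the worst ray never costs more than taking the worst edge, as far as finiteness is concerned.

The proof in \cite{Gr14} works with $\sum_kw_k\max_{|u|=k}X_\infty(u)$. By \eqref{eq:height} and Proposition~\ref{prop:lower}, the mean of this sum has order $|wm|_1$, which is already infinite for $w_k=\rho_0^k$. Using the norm $\|\cdot\|_w$ instead replaces the exponent $1$ by the optimal exponent $\theta$.

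We turn to the speed of convergence. The sequence $m$ is decreasing, and we put
\[
h_n=\#\{k\in\bN:nm_k\ge1\}=\alpha_+\log n-\frac{3\alpha_+}{2\theta}\log\log n+O(1).
\]
Up to a bounded term this is the expected height of $X_n$; see \cite{Reed}. Define
\[
r_n(w)=\frac1{\sqrt n}\Bigl(\sum_{k\le h_n}(w_k^2m_k)^\theta\Bigr)^{1/(2\theta)}+\Bigl(\sum_{k>h_n}(w_km_k)^\theta\Bigr)^{1/\theta}.
\]

\begin{theorem}\label{thm:rate}
There are absolute constants $0<c<C<\infty$ such that, for every weight sequence $w$ and every $n\in\bN$,
\[
c\,r_n(w)\le E\Delta_n(w)\le C\,r_n(w).
\]
In particular, the expected diameter of $(\bV,d_{\infty,w})$ lies between $c|wm|_\theta$ and $C|wm|_\theta$.
\end{theorem}

\begin{proof}
The last statement is the case $n=1$, as $d_{1,w}=0$ and $h_1=0$. The upper bound is \eqref{eq:compare} together with Lemma~\ref{lem:error} for $j=h_n$.

For the lower bound let $N$ be binomial with parameters $n$ and $x$, and let $\chi=nx(1-x)$ be its variance. The fourth central moment of $N$ is at most $\chi+3\chi^2$. So H\"older's inequality gives
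\[
E(nx-N)_+=\tfrac12E|N-nx|\ge\frac{\chi}{2\sqrt{1+3\chi}}\ge\tfrac14\min\{\chi,\sqrt\chi\}.
\]
Together with (B3) and the upper bound in \eqref{eq:dst}, this shows that
\[
E\bigl[|X_n(u)-X_\infty(u)|\bigm|X_\infty\bigr]\ge\frac{1-X_\infty(u)}4\min\bigl\{X_\infty(u),\sqrt{X_\infty(u)/n}\bigr\}.
\]
The event $B=\{c_0/8\le\xi_\varnothing\le1-c_0/8\}$ has probability $1-c_0/4$. On $B$ we have $1-X_\infty(u)\ge c_0/8$ for all $u\ne\varnothing$. Since $\Delta_n(w)$ dominates the error on each edge,
\begin{equation}\label{eq:lowrate}
E\Delta_n(w)\ge cE[1_BQ],\qquad Q=\sup_{u\ne\varnothing}w_{|u|}\min\bigl\{X_\infty(u),\sqrt{X_\infty(u)/n}\bigr\}.
\end{equation}
We treat the two terms of $r_n(w)$ separately.

Let $R_1=|(w\sqrt m)^{\le h_n}|_{2\theta}$, and suppose that $R_1>0$. We apply Proposition~\ref{prop:lower} to $(w^2)^{\le h_n}$. With probability at least $c_0$ there is a node $u$ of depth $k\le h_n$ with $w_k^2X_\infty(u)\ge c_0R_1^2$. As $R_1^2\ge w_k^2m_k$, this node has $X_\infty(u)\ge c_0m_k\ge c_0/n$. Therefore
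\[
Q\ge w_k\sqrt{c_0X_\infty(u)/n}\ge c_0R_1/\sqrt n ,
\]
and \eqref{eq:lowrate} yields $E\Delta_n(w)\ge cR_1/\sqrt n$.

Next let $J>h_n$ and $R_2=(\sum_{h_n<k\le J}(w_km_k)^\theta)^{1/\theta}$. By Proposition~\ref{prop:lower}, with probability at least $c_0$ there is a node $u$ with $|u|>h_n$ and $w_{|u|}X_\infty(u)\ge c_0R_2$. We have $m_{h_n+1}<1/n$. So by \eqref{eq:height} there is an absolute constant $K\ge1$ such that, with probability at least $1-c_0/4$, all nodes of depth greater than $h_n$ have mass at most $K/n$. Both events and $B$ occur together with probability at least $c_0/2$, and then $Q\ge c_0R_2/\sqrt K$. Hence $E\Delta_n(w)\ge cR_2$, and we let $J\to\infty$.
\end{proof}

\section{Applications}\label{sec:appl}

We first return to geometric weights. We then consider the fluctuations about the limit tree, and finally one of the tree functionals of \cite{Gr14}.

\subsection{Geometric weights}

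We write $\asymp$ if the ratio of the two sides stays between positive constants, which here may depend on $\rho$.

\begin{corollary}\label{cor:geom}
Let $w_k=\rho^k$ with $\rho\ge1$, and let $\gamma=\log\rho/\log\rho_0$. The limit tree is almost surely compact, and the metrics converge uniformly, if and only if $\rho\le\rho_0$. As $n\to\infty$,
\[
E\Delta_n(w)\asymp
\begin{cases}
n^{-1/2}, & 1\le\rho\le\sqrt{\rho_0}=1.1229\ldots,\\[2pt]
n^{\gamma-1}(\log n)^{-3\gamma/(2\theta)}, & \sqrt{\rho_0}<\rho<\rho_0,\\[2pt]
(\log n)^{-1/(2\theta)}, & \rho=\rho_0 .
\end{cases}
\]
\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{thm:main}. For the second, note that $m_{h_n}\asymp1/n$ and $\rho^{h_n}\asymp n^\gamma(\log n)^{-3\gamma/(2\theta)}$. The first sum in $r_n(w)$ has terms $(\rho^2/\rho_0)^{k\theta}k^{-3/2}$. It is bounded if $\rho\le\sqrt{\rho_0}$, and otherwise it has the order of its last term. So the first part of $r_n(w)$ has order $n^{-1/2}$ or $\rho^{h_n}/n$, respectively. The second sum has terms $(\rho/\rho_0)^{k\theta}k^{-3/2}$. So the second part has order $\rho^{h_n}/n$ if $\rho<\rho_0$, and order $h_n^{-1/(2\theta)}$ if $\rho=\rho_0$. In each case we take the larger of the two parts.
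\end{proof}

\subsection{Gaussian fluctuations}

A central limit theorem for subtree sizes, with mixed normal limits, appears in \cite{Gr23}. We determine the norms $\|\cdot\|_w$ in which such a result holds. For positive weights let $\bL(w)$ be the separable Banach space obtained by completing the finitely supported functions on $\bV\setminus\{\varnothing\}$ with respect to $\|\cdot\|_w$. Let $G$ be a process that, given $X_\infty$, is centered Gaussian with covariance $X_\infty(A_u\cap A_v)-X_\infty(u)X_\infty(v)$.

\begin{corollary}
Suppose that all $w_k$ are positive. If $\sum_k(w_k^2m_k)^\theta<\infty$, then $\sqrt n(X_n-X_\infty)$ converges in distribution to $G$ in $\bL(w)$. Otherwise $\sqrt n\,\Delta_n(w)\to\infty$ in probability.
\end{corollary}

\begin{proof}
By (B3), \eqref{eq:dst} and the multinomial central limit theorem, the finite-dimensional distributions converge to those of $G$. Lemma~\ref{lem:error}, applied to $w^{>i}$ with $j=\infty$, gives
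\[
\sup_nE\|\sqrt n(X_n-X_\infty)\|_{w^{>i}}\le C|(w\sqrt m)^{>i}|_{2\theta}.
\]
The same bound holds for $E\|G\|_{w^{>i}}$, by Fatou's lemma on finitely many levels and monotone convergence. If the series converges, the bound tends to $0$ as $i\to\infty$. Then all these processes lie in $\bL(w)$ almost surely, and convergence follows from \cite[Theorem 4.2]{Bill}.

If the series diverges, Theorem~\ref{thm:main}(b) for $w^2$ shows that the conditional variances of $w_{|u|}G(u)$ are almost surely unbounded. Hence $\max_{1\le|u|\le i}w_{|u|}|G(u)|\to\infty$ almost surely as $i\to\infty$. For each $i$, this maximum is the limit in distribution of variables that are bounded above by $\sqrt n\,\Delta_n(w)$.
\end{proof}

For geometric weights the central limit theorem thus holds exactly when $\rho\le\sqrt{\rho_0}$.

\subsection{The metric silhouette}

The limit of the metric silhouette is the function $\Sigma_\infty(v)=\sum_{k\ge1}X_\infty(v(k))$ on $\partial\bV$. By \cite[Theorem 8]{Gr14} it is H\"older continuous for the distance $2^{-|u\wedge v|}$, with every exponent below $\log_2\rho_0$.

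\begin{corollary}
Let $w$ be positive and nondecreasing, and put $w_0=w_1$. Then
\[
\sup_{u,v\in\partial\bV,\ u\ne v}w_{|u\wedge v|}\,|\Sigma_\infty(u)-\Sigma_\infty(v)|
\]
is almost surely finite if $|wm|_\theta<\infty$, and almost surely infinite otherwise. In particular, $\Sigma_\infty$ is H\"older continuous with exponent $\log_2\rho_0$, and with no larger exponent.
\end{corollary}

\begin{proof}
If $|u\wedge v|=k$, the two series agree up to index $k$, and each remainder is at most $\|X_\infty\|_w/w_k$. So the first assertion follows from \eqref{eq:height}.

Now suppose that $|wm|_\theta=\infty$, and let $u_k$ be the node of largest mass at depth $k$. For each $K$, Theorem~\ref{thm:main}(b) shows that $w_kX_\infty(u_k)>K$ infinitely often. Given the $\xi_v$ with $|v|<k$, the event $\xi_{u_k}\ge3/4$ has probability $1/4$. By L\'evy's conditional Borel--Cantelli lemma, both events occur together for infinitely many $k$.

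For such a $k$, take the ray that passes through $u_k0$ and then always moves to the heavier child. Its remainder after index $k$ is at least $2X_\infty(u_k0)\ge\frac32X_\infty(u_k)$. The ray that passes through $u_k1$ and then always moves to the lighter child has remainder at most $2X_\infty(u_k1)\le\frac12X_\infty(u_k)$. The values of $\Sigma_\infty$ on these rays differ by at least $X_\infty(u_k)>K/w_k$.
\end{proof}

\subsection{Remaining questions}

Theorem~\ref{thm:main} is a complete dichotomy for both $\Delta_n$ and $\Delta_n^\circ$. Theorem~\ref{thm:rate} gives the exact order of $E\Delta_n$, but for the smaller quantity $E\Delta_n^\circ$ we only claim the upper bound. We also do not identify the distributional behavior of $\Delta_n(w)/r_n(w)$ for geometric weights with $\sqrt{\rho_0}<\rho\le\rho_0$. This would presumably require the extremal process of the branching random walk.

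\end{document}
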